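\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{quest}[theorem]{Question}

\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On trees in Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1985 Babai and S\'os raised the problem of how small a Cayley graph containing a given tree as an induced subgraph can be. We show that linear order suffices. More strongly, there is a constant $C$ such that every cyclic group of order at least $Cn$ has a single Cayley graph that contains all forests on $n$ vertices as induced subgraphs. Thus, the linear bound of Alstrup, Dahlgaard, and Knudsen for induced-universal graphs of forests is attained by circulants.

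The construction encodes the parent map of a forest by differences inside a group. As a consequence, we obtain abelian Cayley graphs of optimal order $O(n^a)$ that contain all $n$-vertex graphs of arboricity $a$.
\end{abstract}

\section{Introduction}

The symmetry of Cayley graphs puts no restriction on their small pieces: every finite graph is an induced subgraph of a Cayley graph~\cite{Bab78}. The quantitative side of this fact was studied by Babai and S\'os~\cite{BS85}, see also~\cite{GI87}. Using Sidon sets, they embedded any $n$-vertex graph in a Cayley graph of any group of order at least $cn^3$, and showed that order $O(n^2)$ is enough for suitable abelian groups. They also proved that most $n$-vertex graphs need $\Omega(n^2/\log^2 n)$ vertices in any vertex-transitive host.

This lower bound says nothing about trees, and Babai and S\'os raised the problem of how small the host of a tree can be. The case of stars led them to product-free sets. By a theorem of Gowers~\cite{Gow08} on such sets, the groups $\mathrm{PSL}_2(q)$ must have order $\Omega(n^{9/8})$ to host an $n$-vertex star. If the group may be chosen, this obstruction disappears, and the order of magnitude has remained open. Recently, Fokam Souop and Bitjoka~\cite{FB26} computed smallest abelian hosts for small trees and gave a lower bound for the problem. We are not aware of a published subquadratic upper bound valid for all trees.

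A parallel line of research drops the symmetry, but asks for an \emph{induced-universal} graph, that is, one host for all $n$-vertex forests. The bound $O(n^2)$ of Kannan, Naor, and Rudich~\cite{KNR92} was improved to $O(n\log n)$ by Chung~\cite{Chu90}, to $n2^{O(\log^* n)}$ by Alstrup and Rauhe~\cite{AR02}, and to $O(n)$ by Alstrup, Dahlgaard, and Knudsen~\cite{ADK17}. In that setting adjacency may depend on both labels in any way. In an abelian Cayley graph it may only depend on their difference.

For monoids no extra vertices are needed. Building on work of Zelinka~\cite{Zel81}, Knauer and Puig i Surroca~\cite[Corollary~4.4]{KP21} showed that every forest is the underlying graph of a Cayley graph of a monoid. They direct the edges towards the roots and turn the parent map into multiplication by one element. The principle behind their paper is that left-multiplications are endomorphisms, so whatever a connection element does at one vertex, it does everywhere. In a group this is the main obstacle. Multiplication cannot merge siblings, so a vertex of large degree needs many connection elements, and these also act at all vertices of small degree.

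In this paper we overcome this obstacle and settle the order of magnitude in the tree problem. We prove that \emph{every cyclic group of order at least $Cn$ has a Cayley graph that contains all $n$-vertex forests as induced subgraphs} (Theorem~\ref{thm:main}). This is best possible up to the constant $C$, and it implies the linear bound of~\cite{ADK17}.

First, in Section~\ref{sec:prelim} we reduce the problem to recognizing the parent map from differences. In Section~\ref{sec:group} we set up the group. Its elements are strings of digits, and on some of these digits a parent is obtained from each of its children by multiplying with an idempotent, which erases certain digits. The erased positions can be read off the difference, so connection elements meant for one kind of parent are harmless at all other kinds.

Second, in Section~\ref{sec:tasks} we distribute a tree over the group, one scale after another, with summable losses. Here we use known ideas. Recursive separators appear in~\cite{BCLR89,Chu90}, and pieces with two boundary vertices in~\cite{AR02}. Letting a parent record approximately how many subtrees of each size hang from it is taken from~\cite{ADK17}.

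Finally, Section~\ref{sec:main} contains the labelling, the main theorem, and its consequence for bounded arboricity. Some remaining questions are collected in Section~\ref{sec:conclusion}.

\section{Preliminaries and reductions}\label{sec:prelim}

Graphs are finite and simple, logarithms have base $2$, and intervals consist of integers. For an abelian group $\Gamma$ and $S=-S\subseteq\Gamma\setminus\{0\}$, two elements are adjacent in $\Cay(\Gamma,S)$ if their difference lies in $S$. This graph is a \emph{circulant} if $\Gamma$ is cyclic. In a rooted tree, the \emph{parity} of a vertex is the parity of its depth, and the \emph{top} of a connected subgraph is its vertex closest to the root.

\begin{lemma}\label{lem:lift}
If $M\geq 2M'$, then every circulant of order $M'$ is an induced subgraph of a circulant of order $M$.
\end{lemma}
\begin{proof}
The integers in $(-M',M')$ are distinct modulo $M$. Take as connection set those whose residue modulo $M'$ is in the given connection set, and consider the vertices $0,\dots,M'-1$.
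\end{proof}

Let $\mathcal T$ be a family of rooted trees. A \emph{difference scheme} for $\mathcal T$ over $\Gamma$ with $t$ tags is a set $\Phi$ of triples $(i,j,g)$, where $i,j\in[0,t)$ are distinct and $g\in\Gamma$, with the following property. Every $T\in\mathcal T$ has an injective labelling $v\mapsto(\tau(v),f(v))\in[0,t)\times\Gamma$ such that
\[
x\text{ is the parent of }y\iff(\tau(y),\tau(x),f(y)-f(x))\in\Phi .
\]
We call $\tau(v)$ the \emph{tag} and $f(v)$ the \emph{position} of $v$. Tags can be removed with a Sidon set, as in~\cite{BS85}.

\begin{lemma}\label{lem:tags}
If $\mathcal T$ has a difference scheme over $\Gamma$ with $t$ tags, then some Cayley graph of $\Z_{3^t}\times\Gamma$ contains all members of $\mathcal T$ as induced subgraphs.
\end{lemma}
\begin{proof}
The numbers $3^i-3^j$ with distinct $i,j\in[0,t)$ are non-zero and pairwise distinct modulo $3^t$. Let $S=\{\pm(3^i-3^j,g)\mid(i,j,g)\in\Phi\}$ and send $v$ to $(3^{\tau(v)},f(v))$. Two images are adjacent exactly if one of the two vertices is the parent of the other.
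\end{proof}

We also need a standard separator lemma.

\begin{lemma}\label{lem:sep}
Let $F$ be a rooted forest with at most $m$ vertices, let $Y\subseteq V(F)$ contain all roots, and let $s\geq1$. There is a set $X\supseteq Y$ with $|X|\leq2(|Y|+m/s)$ such that, for every component $P$ of $F-X$, we have $|P|\leq s$ and at most one vertex of $X$ has its parent in $P$.
\end{lemma}
\begin{proof}
As long as possible, mark a deepest vertex whose remaining subtree has more than $s$ vertices, and delete that subtree. At most $m/s$ vertices are marked, and their removal from $F$ leaves components of order at most $s$. Add $Y$ and close the set under lowest common ancestors within each component of $F$. The closure $X$ is at most twice as large. If two vertices of $X$ had their parents in $P$, then their lowest common ancestor would lie in $P$, a contradiction.
\end{proof}

\section{The host group}\label{sec:group}

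Fix a large $n$ and let $K=\lfloor(\frac23\log n)^{1/10}\rfloor$. We work with \emph{levels} $k\leq K$. Asymptotic notation in $k$ refers to $k\to\infty$ and is uniform in $n$ and in the tree to be embedded. We choose an absolute constant $k_0$ such that all inequalities obtained below for large $k$ hold for $k\geq k_0$, and we assume $K\geq k_0+2$. No object of this section depends on a tree.

For every $i\geq0$ choose a prime $q_i$ with $2^{i+5}<q_i<2^{i+6}$. Let $\pi_1<\pi_2<\cdots$ be the remaining primes greater than $3$. They satisfy $j\leq\pi_j\leq(j+1)^{O(1)}$. We use four sequences of \emph{digits}: the \emph{code tracks} $0$ and $1$, and the \emph{flag tracks} $0$ and $1$. The $j$th digits of these four tracks are residues modulo $\pi_{4j^2},\dots,\pi_{4j^2+3}$, respectively. Put
\[
a_k=200(k+1)^9,\qquad b_k=k^3 .
\]
An element of the group $W$ consists of $a_K$ digits on each code track, $b_K$ digits on each flag track, and one \emph{outer digit} in $\Z_{q_i}$ for each $0\leq i<K^4$. Addition is digitwise. By the Chinese remainder theorem $W$ is cyclic, and its order is coprime to $6$.

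For $k<K$, let $W_k\leq W$ consist of the elements supported on the first $a_k$ digits of the code tracks and the first $b_k$ digits of the flag tracks. Set $W_K=W$. Let $w_k$ be the number of elements of $W_k$ whose first $b_k$ digits on both flag tracks are non-zero. Then
\[
w_k/w_{k-1}=2^{O(k^8\log k)},
\]
also for $k=K$, where the outer digits contribute $2^{O(K^8)}$. In particular $w_K=n^{o(1)}$. Since $2^{K^{10}}=n^{2/3+o(1)}$, there is $\lambda\in[1,2]$ such that the numbers
\[
D_k=2^{\lfloor\lambda k^{10}\rfloor},\qquad N_k=D_kw_k
\]
satisfy $n\leq N_K\leq2n$. We further set $R_k=D_k/D_{k-1}$ and $s_k=2^{-k^4}N_k$. The definitions, together with $2\sum_j1/(4j^2)<5/6$, give the following.

\begin{obs}\label{obs:sizes}
We have $|W|\leq6w_K$. Moreover, $R_k=2^{(10\lambda+o(1))k^9}$ and $R_k\leq2^{20k^9+1}$. Both $R_{k-1}$ and $N_k/N_{k-1}$ are $R_k^{1+o(1)}$, and $N_k/s_k=R_k^{o(1)}$.
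\end{obs}

Positions will first be chosen in $\Z\times W$. A \emph{$k$-cell} is a set
\[
[iD_k,(i+1)D_k)\times(z+W_k),
\]
where $i\geq0$ and, on both flag tracks, all digits of $z$ after the first $b_k$ are non-zero. We call $i$ the \emph{index} of the cell. Distinct $k$-cells are disjoint.

\begin{obs}\label{obs:cells}
Let $z+W_k$ be as above, let $j\leq k$, and let $J$ be a half-open interval whose ends are non-negative multiples of $D_j$. Then $J\times(z+W_k)$ contains exactly $|J|w_k/N_j$ cells of level $j$.
\end{obs}

Accordingly, we call $|J|w_k$ the \emph{volume} of $J\times(z+W_k)$. A $k$-cell has volume $N_k$.

Next we describe what a parent of many children will reveal about itself. For $k_0+2\leq k\leq K$, a \emph{profile} $c$ of level $k$ consists of $k$, a parity $\varepsilon\in\{0,1\}$, and integers $c_{k_0},\dots,c_{k-2}\leq4N_k$. Each $c_j$ is $0$ or of the form $\lfloor(1+k^{-3})^i\rfloor$ with an integer $i\geq0$. There are $O(k^{13})$ such integers, and hence $2^{O(k\log k)}$ profiles of level $k$. As $b_k-b_{k-1}\geq2k^2$, we can assign to them distinct sets
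\[
A_c\subseteq\{b_{k-1}+1,\dots,b_k\},\qquad|A_c|=k^2 .
\]
Over all levels, none of these sets contains another. This has the following consequence.

\begin{lemma}\label{lem:erase}
Let $c$ be a profile and $z,z'\in W$, and consider only one flag track. Suppose that $z$ vanishes on $A_c$ and that $z'$ has no zero digit. If the support of $z'-z$ equals $A_{c'}$ for some profile $c'$, then $c'=c$, and $z$ arises from $z'$ by setting the digits in $A_c$ to zero.
\end{lemma}
\begin{proof}
The support of $z'-z$ contains $A_c$. Hence $A_c\subseteq A_{c'}$, and so $c=c'$. Outside the support, $z$ and $z'$ agree.
\end{proof}

Let $c$ have level $k$ and parity $\varepsilon$. A \emph{key} for $c$ is a choice of non-zero values for the digits $\{1,\dots,b_k\}\setminus A_c$ of flag track $\varepsilon$. The number $Q_c$ of keys is $2^{O(k^3\log k)}$. For $k_0\leq j\leq k-2$, let $L_j(c)$ be the least multiple of $D_{k-2}$ with
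\begin{equation}\label{eq:L}
L_j(c)\,w_k\geq Q_c\,c_jN_j .
\end{equation}
Let $I_{k_0}(c),\dots,I_{k-2}(c)$ be consecutive half-open intervals of these lengths, starting at $0$.

\section{Distributing a tree over cells}\label{sec:tasks}

Let $T$ be a rooted tree with at most $n$ vertices. For $k_0\leq k\leq K$, a \emph{$k$-task} consists of a $k$-cell and a set $U\subseteq V(T)$. In each component of $T[U]$, the top and at most one further vertex are designated as \emph{terminals}. We require:
\begin{itemize}
\item[(T1)] $|U|\leq(1+1/k)N_k$;
\item[(T2)] if $k>k_0$, then $T[U]$ has at most $R_k^{3/2}$ components;
\item[(T3)] if $k<K$, then each component of $T[U]$ has at most $s_k$ vertices.
\end{itemize}
We start with the $K$-task given by the cell $[0,D_K)\times W$ and $U=V(T)$, with the root as its only terminal.

To process a $k$-task, we select a set $X\subseteq U$ containing all terminals. The vertices of $X$ \emph{belong} to this task and have \emph{level} $k$. The components of $T[U]-X$ are passed on to \emph{subtasks} of smaller level. If $k\leq k_0+1$, we simply take $X=U$. In the rest of the section we treat the case $k\geq k_0+2$.

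Let $X$ be given by Lemma~\ref{lem:sep}, applied to $T[U]$, its terminals, and $s=s_{k-1}$. The top of each component $P$ of $T[U]-X$ has its parent $x$ in $X$, and we say that $P$ \emph{hangs} from $x$. The terminals of $P$ are its top and, if there is one, the vertex of $P$ with a child in $X$. Call $P$ \emph{minor} if $|P|\leq s_{k-2}$ and no vertex of $P$ has a child in $X$, and \emph{major} otherwise. By Observation~\ref{obs:sizes},
\begin{equation}\label{eq:counts}
|X|\leq R_k^{3/2+o(1)},\qquad
\#\{\text{major components}\}\leq|X|+\frac{2N_k}{s_{k-2}}\leq R_k^{2+o(1)} .
\end{equation}

We pack components into \emph{$j$-bins}, which will be the vertex sets of $j$-tasks. Components are added one at a time, and a bin is closed when the next component would violate (T1) or (T2). All components offered to a $j$-bin have at most $s_j$ vertices, so (T3) holds. Put $\gamma=1+\frac1k+\frac1{2k^2}$. For $k_0\leq j<k$, a $j$-bin closed because of (T1) has more than $(1+1/j)N_j-s_j\geq\gamma N_j$ vertices.

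The major components, with $m_0$ vertices in total, go into $(k-1)$-bins. By~\eqref{eq:counts}, at most $R_k^{1/2+o(1)}$ of these are closed because of (T2). So the number $\beta$ of bins satisfies
\begin{equation}\label{eq:major}
\beta N_{k-1}\leq m_0/\gamma+R_k^{-1/2+o(1)}N_k .
\end{equation}

The minor components are packed separately for each $x\in X$ from which they hang. Those of order at most $s_{k_0}$ go into $k_0$-bins. For $k_0<j\leq k-2$, those of order in $(s_{j-1},s_j]$ go into $j$-bins. Here (T2) follows from (T1), since $2N_j/s_{j-1}=R_j^{1+o(1)}$. Let $m(x)$ be the total order of the minor components hanging from $x$, and let $\beta_j(x)$ be the number of $j$-bins they use. Then
\begin{equation}\label{eq:minor}
\sum_j\beta_j(x)N_j\leq m(x)/\gamma+kN_{k-2} .
\end{equation}
We call $x$ a \emph{hub} if $0<m(x)\leq s_k$, and a \emph{giant} if $m(x)>s_k$. By (T3), giants occur only in the initial task.

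It remains to find cells for the bins. The profile of a hub $x$ has level $k$ and the parity of $x$, and $c_j$ is the least permitted value that is at least $\beta_j(x)$. Thus $c_j\leq(1+k^{-3})\beta_j(x)$. For each $c$, divide the hubs in $X$ of profile $c$ into \emph{teams} of size $Q_c$, allowing one smaller team. Give distinct keys to the members of each team.

Let $J\times(z+W_k)$ be the cell of the task. Starting at the left end of $J$, we reserve consecutive intervals. The first is for the major components. Its length is the least multiple of $D_{k-1}$ that gives volume at least $\beta N_{k-1}$. Then each team, of profile $c$ say, gets an interval of length $\sum_jL_j(c)$.

\begin{lemma}\label{lem:fit}
The reserved intervals fit into $J$.
\end{lemma}
\begin{proof}
We show that their total volume is at most $N_k$. Write $v(c)=\sum_jc_jN_j$. If $x$ is a hub of profile $c$, then~\eqref{eq:minor} gives
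\[
v(c)\leq(1+k^{-3})\bigl(m(x)/\gamma+kN_{k-2}\bigr)\leq4s_k .
\]
By~\eqref{eq:L}, a team of profile $c$ uses volume at most $Q_cv(c)+kD_{k-2}w_k$. For a full team, we charge $v(c)$ to each member. For the smaller teams, of which there is at most one per profile, the terms $Q_cv(c)$ add up to at most $2^{O(k^3\log k)}s_k=o(k^{-2})N_k$.

There are at most $|X|$ hubs and at most $|X|$ teams, and
\[
N_{k-2}\leq D_{k-2}w_k=N_k/(R_kR_{k-1}) .
\]
Hence, by~\eqref{eq:counts}, all terms $kN_{k-2}$ and $kD_{k-2}w_k$ together contribute at most $R_k^{-1/2+o(1)}N_k$. The first interval has volume at most $\beta N_{k-1}+N_k/R_k$. Using~\eqref{eq:major} and $m_0+\sum_xm(x)\leq|U|$, the total is at most
\[
(1+k^{-3})\frac{1+1/k}{\gamma}N_k+o(k^{-2})N_k=\Bigl(1-\frac{1+o(1)}{2k^2}\Bigr)N_k\leq N_k .\qedhere
\]
\end{proof}

By Observation~\ref{obs:cells}, the bins of major components get distinct $(k-1)$-cells of the task's cell over the first interval. If the interval of a team of profile $c$ starts at $d$, then we call $(d+I_j(c))\times(z+W_k)$ its \emph{$j$-zone}.

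\begin{lemma}\label{lem:keys}
Consider a team whose profile $c$ has parity $\varepsilon$. The $j$-bins of its members can be given distinct $j$-cells in its $j$-zone, such that the cells of each member agree with that member's key on the digits $\{b_j+1,\dots,b_k\}\setminus A_c$ of flag track $\varepsilon$.
\end{lemma}
\begin{proof}
By~\eqref{eq:L} and Observation~\ref{obs:cells}, the zone contains at least $Q_cc_j$ cells of level $j$. Each of these cells, and each of the $Q_c$ keys, determines a pattern of non-zero values on the digits in question. All patterns occur equally often among the cells, and equally often among the keys. So every key can be given $c_j$ cells of its own with the same pattern.
\end{proof}

Giants may be too few to fill a team. They are handled by the outer digits, at the cost of a constant factor that is paid only once. A giant $x$ has \emph{rank} $i$ if $2^{-i-1}N_K<m(x)\leq2^{-i}N_K$, and then $0\leq i<K^4$. Let $\kappa_i$ be the number of giants of rank $i$, so that $\sum_i\kappa_i2^{-i-1}\leq1$. Give these giants distinct \emph{names} $\alpha(x)\in\{1,\dots,\kappa_i\}\subseteq\Z_{q_i}$. For $x$ of rank $i$, let $Z_x$ be the set of vectors $u$ of outer digits with
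\[
u_i=\alpha(x)\qquad\text{and}\qquad u_h\notin\{0,1,\dots,\kappa_h\}\quad\text{for all }h\neq i .
\]
The sets $Z_x$ are pairwise disjoint.

\begin{lemma}\label{lem:giants}
The bins of the giants can be given pairwise disjoint cells of the appropriate levels in $[D_K,258D_K)\times W$, such that the cells of a giant $x$ have their outer digits in $Z_x$.
\end{lemma}
\begin{proof}
Outer digits are constant on every cell of level less than $K$, so we may treat each giant $x$ separately. Let $i$ be its rank. Since $\sum_h(1+\kappa_h)/q_h\leq1/8$, the proportion $p$ of vectors that lie in $Z_x$ satisfies
\[
p\geq\frac{7}{8q_i}\geq2^{-i-7}\geq\frac{m(x)}{128N_K} .
\]
For the $j$-bins of $x$ it suffices to take an interval of length $\beta_j(x)N_j/(pw_K)$, rounded up to a multiple of $D_{K-2}$. Place these intervals consecutively from $D_K$. By~\eqref{eq:minor} and $m(x)>s_K\geq KN_{K-2}$, their total length is at most
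\[
\frac{2m(x)}{pw_K}+KD_{K-2}\leq257D_K .\qedhere
\]
\end{proof}

Every bin, together with its cell, is now a subtask, and we process it in the same way. In the end, each vertex $v$ belongs to exactly one task. We denote its level by $\ell(v)$.

\begin{obs}\label{obs:nested}
The subtasks of a task have pairwise disjoint cells. These lie inside the cell of the task, except for the cells of Lemma~\ref{lem:giants}, which are disjoint from the initial cell. Consequently, if the cells of two distinct tasks meet, then one task descends from the other and has smaller level.
\end{obs}

\section{Trees in circulants}\label{sec:main}

We now turn the distribution of Section~\ref{sec:tasks} into a difference scheme.

In each $k$-task, \emph{number} the vertices of $X$ and the terminals of the major components with distinct positive integers, all congruent modulo $2$ to the index of the cell. If $k\geq k_0+2$, then by~\eqref{eq:counts} numbers up to $R_k^3$ suffice. If $k\leq k_0+1$, then numbers up to an absolute constant suffice. A vertex that gets the number $\nu$ receives the \emph{entry} $(\mathrm{own},k,\nu)$.

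Let $y$ have parent $x$. There is exactly one task for which $U$ contains both vertices and $X$ contains at least one of them. Let $k$ be its level. If $y$ is the top of a minor component of this task, then we call $y$ a \emph{hub child} or a \emph{giant child}, according to what $x$ is. Otherwise both $x$ and $y$ are numbered in this task. Then $y$ is called \emph{listed}, and it receives the entry $(\mathrm{parent},k,\nu)$, where $\nu$ is the number of $x$.

The terminals of a major component of a $k$-task have level $k-1$. So a vertex of level $\ell$ has at most three entries, all with $k\in\{\ell,\ell+1\}$.

The \emph{tag} of a vertex records its parity, whether it is the root, listed, a hub child or a giant child, whether it is a hub, a giant or neither, and its entries with $k\leq k_0+1$. The number of possible tags is bounded by an absolute constant.

The \emph{word} of a vertex of level $\ell$ is a binary string of length $a_{\ell-1}=200\ell^9$. It begins with $\ell$ ones and a zero, and then gives the remaining entries in a fixed format. There is enough room, because by Observation~\ref{obs:sizes} an entry takes at most $60(\ell+1)^9+O(1)$ bits.

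Let $v$ have level $\ell$ and parity $\varepsilon$. Its position $f(v)\in\Z\times W$ lies in the cell of the task to which $v$ belongs. The coordinates that this cell leaves free are chosen as follows.
\begin{itemize}
\item[(i)] The integer coordinate is the left end of the interval of the team of $v$ if $v$ is a hub, and the left end of the interval of the cell otherwise.
\item[(ii)] The first $a_\ell$ digits of code track $\varepsilon$ are the word of $v$ followed by zeros. The first $a_\ell$ digits of code track $1-\varepsilon$ are zero.
\item[(iii)] If $v$ is a hub of profile $c$, then the first $b_\ell$ digits of flag track $\varepsilon$ are zero on $A_c$ and are given by the key of $v$ elsewhere. Otherwise they are all $1$.
\item[(iv)] If $v$ is a hub child, then the first $b_\ell$ digits of flag track $1-\varepsilon$ are copied from the key of its parent. Otherwise they are all $1$.
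\item[(v)] If $\ell=K$, then all outer digits are zero, except that a giant of rank $i$ has $\alpha(v)$ as outer digit $i$.
\end{itemize}
In (iv), the parent has level at least $\ell+2$, so its key does specify these digits. Note that a vertex of parity $\varepsilon$ has no zero digit on flag track $1-\varepsilon$.

\begin{lemma}\label{lem:read}
Let $x,y$ have different parities. From these parities and $f(y)-f(x)$ one can determine $h=\min\{\ell(x),\ell(y)\}$, which of the two vertices have level at most $h+1$, and the levels and words of those that do.
\end{lemma}
\begin{proof}
By (ii), the first $a_h$ digits of $f(y)-f(x)$ on the code track of the parity of $y$ are the first $a_h$ symbols of the word of $y$, padded with zeros. The same holds for $x$ and $f(x)-f(y)$. For $v\in\{x,y\}$, let $t_v$ be the number of leading ones on the corresponding track. Since $a_h\geq h+2$, we have $t_v=\ell(v)$ if $\ell(v)\leq h+1$, and $t_v>h+1$ otherwise. Thus $h=\min\{t_x,t_y\}$. The word of a vertex of level at most $h+1$ has length at most $a_h$, so it is entirely visible.
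\end{proof}

\begin{prop}\label{prop:scheme}
The rooted trees on at most $n$ vertices have a difference scheme over $\Z_{2^{10}D_K}\times W$ whose number of tags is bounded by an absolute constant.
\end{prop}
\begin{proof}
Use the above tags and positions, with the integer coordinate reduced modulo $2^{10}D_K$. All integer coordinates lie in $[0,258D_K)$, so they and their differences can be recovered from the residues.

The labelling is injective. Indeed, the tag and position of a vertex determine its word and level, hence its cell, and by Observation~\ref{obs:nested} its task. They also determine its number in that task.

Given $x$ and $y$, write $f(y)-f(x)=(\delta,\zeta)\in\Z\times W$. We describe a test that uses only $\delta$, $\zeta$ and the two tags, does not depend on $T$, and accepts exactly if $x$ is the parent of $y$. The accepted triples form $\Phi$. The test rejects if the parities agree or $y$ is the root. Otherwise there are three cases.

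\smallskip
\emph{Case 1: $y$ is listed.} By Lemma~\ref{lem:read} we can reject unless $|\ell(x)-\ell(y)|\leq1$, and then read all entries of both vertices. Let $(\mathrm{parent},k,\nu)$ be the parent entry of $y$. Accept if $x$ has the entry $(\mathrm{own},k,\nu)$, $|\delta|<D_k$, and $\zeta\in W_k$.

A vertex numbered in a task has its position in the cell of that task, so the parent of $y$ is accepted. Conversely, let $x$ be accepted. The two entries come from $k$-tasks whose cells contain $f(x)$ and $f(y)$. The indices of these cells have the parity of $\nu$ and differ by at most one, so they are equal. As $\zeta\in W_k$, the cells coincide, and by Observation~\ref{obs:nested} so do the tasks. Hence $x$ is the vertex with number $\nu$ in this task, which is the parent of $y$.

\smallskip
\emph{Case 2: $y$ is a hub child.} Reject unless $x$ is a hub and $\ell(y)<\ell(x)$. By Lemma~\ref{lem:read} this can be checked, and we learn $j=\ell(y)$. Let $\varepsilon$ be the parity of $x$. Accept if there is a profile $c$, of some level $k\geq j+2$, such that
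\[
\text{the support of $\zeta$ on flag track $\varepsilon$ is }A_c,\qquad\zeta\in W_k,\qquad\delta\in I_j(c) .
\]

Suppose that $x$ is the parent of $y$, and let $c$ be its profile. Being a terminal, $y$ belongs to the task of one of the $j$-bins of $x$. So $f(y)$ lies in the $j$-zone of the team of $x$, and with (i) this gives the last two conditions. On flag track $\varepsilon$, the two positions agree on the first $b_j$ digits by (iv), on $\{b_j+1,\dots,b_k\}\setminus A_c$ by Lemma~\ref{lem:keys}, and on all later digits because $\zeta\in W_k$. On $A_c$, the digits of $x$ are zero and those of $y$ are not. Thus $x$ is accepted.

Conversely, let $x$ be accepted with the profile $c$. By Lemma~\ref{lem:erase}, $c$ is the profile of $x$, and the key of $x$ agrees with $f(y)$. The last two conditions say that $f(y)$ lies in the $j$-zone of the team of $x$. By Observation~\ref{obs:nested}, the task of $y$ descends from the task of $x$. So it equals, or descends from, a subtask of the latter whose cell meets this zone. All such subtasks come from $j$-bins of the team and have level $j$. Hence the task of $y$ is one of them. Since $y$ is a hub child, it is the top of a component in this bin, and its parent $x'$ is a member of the team. By the previous paragraph, the key of $x'$ agrees with $f(y)$ as well. Keys in a team are distinct, so $x'=x$.

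\smallskip
\emph{Case 3: $y$ is a giant child.} Accept if $x$ is a giant and some outer digit of $\zeta$ is zero.

Let $x'$ be the parent of $y$. By Lemma~\ref{lem:giants}, the vector $u$ of outer digits of $y$ lies in $Z_{x'}$, and in particular it has no zero. By (v), a giant $x$ of rank $i$ is therefore accepted exactly if $u_i=\alpha(x)$. By the definition of $Z_{x'}$, this happens exactly if $x=x'$.
\end{proof}

It only remains to put the pieces together.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for all positive integers $n$ and $M\geq Cn$, some circulant of order $M$ contains every forest on at most $n$ vertices as an induced subgraph.
\end{theorem}
\begin{proof}
Every forest is an induced subgraph of a tree with one more vertex. After adjusting $C$, it is thus enough to treat trees and large $n$. By Proposition~\ref{prop:scheme} and Lemma~\ref{lem:tags}, all trees on at most $n$ vertices are induced subgraphs of one Cayley graph of
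\[
\Z_{3^t}\times\Z_{2^{10}D_K}\times W,
\]
where $t$ is an absolute constant. The three factors are cyclic of pairwise coprime orders, so this graph is a circulant. By Observation~\ref{obs:sizes}, its order is at most $3^t\cdot2^{10}\cdot6N_K\leq3^{t+1}2^{12}n$. Now apply Lemma~\ref{lem:lift}.
\end{proof}

The \emph{arboricity} of a graph is the least number of forests that cover its edges. The usual product construction extends the theorem to bounded arboricity.

\begin{corol}
For every fixed $a$, there is a Cayley graph of an abelian group of order $O(n^a)$ that contains all $n$-vertex graphs of arboricity at most $a$ as induced subgraphs.
\end{corol}
\begin{proof}
Take $\Cay(\Z_M,S)$ from Theorem~\ref{thm:main} with $M=\lceil Cn\rceil$. In $\Z_M^a$, use as connection set all elements with some coordinate in $S$. Cover the given graph by $a$ spanning forests and embed the $i$th forest in the $i$th coordinate.
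\end{proof}

The order $O(n^a)$ is optimal even among hosts without any symmetry, see~\cite{AR02,ADK17}.

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} determines the order of magnitude in the tree problem when the group can be chosen, and when it is a prescribed cyclic group. It does not extend to all groups. If an induced star is centred at the neutral element, then its leaves form a product-free set, and in $\mathrm{PSL}_2(q)$ such sets have size $O(|\mathrm{PSL}_2(q)|^{8/9})$~\cite{Gow08}. Our proof uses one long cyclic coordinate and digits of prescribed sizes, so it does not cover arbitrary abelian groups either.

\begin{quest}
Is there a constant $C$ such that every abelian group of order at least $Cn$ has a Cayley graph containing all $n$-vertex trees as induced subgraphs?
\end{quest}

Our constant is enormous, and we made no attempt to reduce it. It is presumably far from the truth, especially if the host may depend on the tree, as in~\cite{FB26}.

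\begin{quest}
What is the infimum of all $C$ such that, for large $n$, every $n$-vertex tree is an induced subgraph of an abelian Cayley graph of order at most $Cn$?
\end{quest}

Finally, many classes beyond forests have small separators. However, we used that a minor component is attached to the rest of the graph by a single edge, and this fails already for treewidth $2$.

\begin{quest}
Do outerplanar graphs, or graphs of bounded treewidth, have Cayley hosts of linear order?
\end{quest}

{\small
\begin{thebibliography}{99}

\bibitem{ADK17} S.~Alstrup, S.~Dahlgaard, and M.~B.~T. Knudsen, \emph{Optimal induced universal graphs and adjacency labeling for trees}, J. ACM, 64 (2017), Art.~27.

\bibitem{AR02} S.~Alstrup and T.~Rauhe, \emph{Small induced-universal graphs and compact implicit graph representations}, in Proc. 43rd FOCS, 2002, 53--62.

\bibitem{Bab78} L.~Babai, \emph{Embedding graphs in Cayley graphs}, in Probl\`emes combinatoires et th\'eorie des graphes (Orsay, 1976), CNRS, 1978, 13--15.

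\bibitem{BS85} L.~Babai and V.~T. S\'os, \emph{Sidon sets in groups and induced subgraphs of Cayley graphs}, European J. Combin., 6 (1985), 101--114.

\bibitem{BCLR89} S.~N. Bhatt, F.~R.~K. Chung, F.~T. Leighton, and A.~L. Rosenberg, \emph{Universal graphs for bounded-degree trees and planar graphs}, SIAM J. Discrete Math., 2 (1989), 145--155.

\bibitem{Chu90} F.~R.~K. Chung, \emph{Universal graphs and induced-universal graphs}, J. Graph Theory, 14 (1990), 443--454.

\bibitem{FB26} R.~Fokam Souop and L.~Bitjoka, \emph{Minimum abelian Cayley hosts: complete multipartite graphs, double stars, and a lower bound for the tree problem of Babai and S\'os}, arXiv:2611.38607, 2026.

\bibitem{GI87} C.~D. Godsil and W.~Imrich, \emph{Embedding graphs in Cayley graphs}, Graphs Combin., 3 (1987), 39--43.

\bibitem{Gow08} W.~T. Gowers, \emph{Quasirandom groups}, Combin. Probab. Comput., 17 (2008), 363--387.

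\bibitem{KNR92} S.~Kannan, M.~Naor, and S.~Rudich, \emph{Implicit representation of graphs}, SIAM J. Discrete Math., 5 (1992), 596--603.

\bibitem{KP21} K.~Knauer and G.~Puig i Surroca, \emph{On monoid graphs}, arXiv:2110.00993, 2021.

\bibitem{Zel81} B.~Zelinka, \emph{Graphs of semigroups}, \v{C}asopis P\v{e}st. Mat., 106 (1981), 407--408.

\end{thebibliography}
}

\end{document}
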